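\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Critical Rate of Field Decay in Collisionless Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pankavich proved that a $C^2$ solution of the multispecies Vlasov-Poisson system undergoes modified scattering if its electric field decays like $t^{-p}$ for some $p>5/3$. We show that $5/3$ is the exact threshold for bounded, compactly supported data. Modified scattering holds at the endpoint whenever $\limsup t^{5/3}\|E(t)\|_\infty$ lies below a scale-invariant constant. On the other hand, there is a two-species solution with bounded data whose field decays exactly like $t^{-5/3}$, and every rate $t^{-p}$ with $3/2<p<5/3$ occurs with H\"older continuous data. For $C^2$ data we also obtain the optimal rates of convergence of the field, the densities, and the particle distributions.
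\end{abstract}

\maketitle

\section{Introduction}
Consider $N$ species of particles with charges $q_\alpha\neq0$, masses $m_\alpha>0$, and charge-to-mass ratios $k_\alpha=q_\alpha/m_\alpha$. In the absence of collisions and magnetic effects, their distribution functions $f^\alpha(t,x,v)\geq0$, with $x,v\in\R^3$, satisfy the Vlasov-Poisson system
\begin{equation}\tag{VP}\label{VP}
\left\{\begin{aligned}
&\partial_tf^\alpha+v\cdot\nabla_xf^\alpha+k_\alpha E\cdot\nabla_vf^\alpha=0,\qquad \alpha=1,\dots,N,\\
&E=\nabla_x\Delta_x^{-1}\rho,\qquad \rho=\sum_{\alpha}q_\alpha\int f^\alpha\,dv,
\end{aligned}\right.
\end{equation}
with $f^\alpha(0)=f^\alpha_0$. The current density and the conserved net charge are
$$j=\sum_\alpha q_\alpha\int vf^\alpha\,dv,\qquad \mcM=\int\rho\,dx,$$
and the characteristics of species $\alpha$ solve $\dot X=V$, $\dot V=k_\alpha E(t,X)$.

Smooth, compactly supported data launch global solutions \cite{LP,Pfaf}. The dispersive rates $\|E(t)\|_\infty\lesssim t^{-2}$ and $\|\rho(t)\|_\infty\lesssim t^{-3}$ are known for small data \cite{BD} and for a single species with spherical symmetry \cite{Horst}. For small data, modified scattering was proved in \cite{CK,IPWW}, and expansions in powers of $t^{-1}$ and $\ln t$ were obtained in \cite{BVR}; see also \cite{FOPW,ST} for the inverse problem. Scattering solutions of a single species are stable \cite{Big}. For general data much weaker information is available, such as the decay of the field energy \cite{IR} and, for a single species, the boundedness of velocities \cite{Wang}.

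Our starting point is the large data theorem of Pankavich \cite[Theorem 1.1]{Pank}. It assumes $f^\alpha_0\in C^2_c(\R^6)$ and
\begin{equation}\tag{A}\label{A}
\|E(t)\|_\infty\lesssim t^{-p}\quad\text{for some }p>\tfrac53,
\end{equation}
and concludes that the dispersive rates hold, that the field and densities have self-similar profiles, and that each $f^\alpha$ undergoes modified scattering. The errors range from $t^{-1}\ln^4t$ to $t^{-1}\ln^6t$. The exponent $5/3$ enters that proof through a theorem of Schaeffer \cite{Sch}, by which $\|\rho(t)\|_\infty\lesssim t^{-q}$ with $q>2$ implies $\|\rho(t)\|_\infty\lesssim t^{-3}$. The neutral case was developed further in \cite{MPB}. Our purpose is to decide whether $5/3$ is a true threshold, and to find the true size of the errors.

\subsection{Overview and Organization}
We write $A(t)\lesssim B(t)$ if $A(t)\leq CB(t)$ for large $t$, where $C$ may depend on the solution, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. We also put $\ln_+=\max\{\ln,0\}$.

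The data $f^\alpha_0\geq0$ are always bounded, compactly supported, and not all zero. By a \emph{solution} we mean a global one for which each $f^\alpha$ is constant along characteristics and has bounded support on bounded time intervals. Its field is log-Lipschitz, so the characteristic flow consists of measure-preserving homeomorphisms. Classical solutions are included.

The system and the norms $\|f^\alpha\|_\infty$ are invariant under
$$f^\alpha\mapsto f^\alpha(\tau t,\tau^{1/3}x,\tau^{-2/3}v),\qquad E\mapsto\tau^{5/3}E(\tau t,\tau^{1/3}x),\qquad\tau>0.$$
This suggests replacing \eqref{A} by the scale-invariant condition
\begin{equation}\tag{A$_*$}\label{Astar}
\limsup_{t\to\infty}\,t^{5/3}\|E(t)\|_\infty<c_0\Lambda^{-1/3},\qquad
\Lambda=k_*^4\sum_\alpha|q_\alpha|\,\|f^\alpha_0\|_\infty,
\end{equation}
where $k_*=\max_\alpha|k_\alpha|$ and $c_0$ is an absolute constant. We also consider, for $6<r<\infty$,
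\begin{equation}\tag{A$_r$}\label{Ar}
\lim_{t\to\infty}t^{\frac53-\frac1r}\|E(t)\|_r=0.
\end{equation}

\subsection{Main Results}
The first theorem reaches the endpoint and requires no derivatives of the data.

\begin{theorem}\label{T1}
There is an absolute constant $c_0>0$ such that every solution satisfying \eqref{Astar}, or \eqref{Ar} for some $r\in(6,\infty)$, has the following properties.
\begin{enumerate}
\item For every $\alpha$ we have $\|\int f^\alpha(t,\cdot,v)\,dv\|_\infty\lesssim t^{-3}$, and $\|E(t)\|_\infty\lesssim t^{-2}$.
\item There are bounded, compactly supported functions $f^\alpha_\infty$ such that, with
$$F^\alpha_\infty(v)=\int f^\alpha_\infty(x,v)\,dx,\qquad \mcP_\infty=\sum_\alpha q_\alpha F^\alpha_\infty,\qquad E_\infty=\nabla\Delta^{-1}\mcP_\infty,$$
we have $\sup_x|t^2E(t,x)-E_\infty(x/t)|\lesssim t^{-1}\ln^2t$, and
$$h^\alpha(t,x,v):=f^\alpha\bigl(t,x+vt-k_\alpha\ln(t)E_\infty(v),v\bigr)$$
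converges to $f^\alpha_\infty$ in every Lebesgue norm of finite exponent. The convergence is uniform if $f^\alpha_0$ is continuous.
\end{enumerate}
Conversely, (1) implies \eqref{Astar} and \eqref{Ar} for all $r\in(6,\infty)$.
\end{theorem}

The second theorem shows that the hypotheses of the first cannot be relaxed.

\begin{theorem}\label{T2}
Let $p\in(\frac32,\frac53]$, $N=2$, $q_1=1$, and $q_2=-1$. There are masses $m_1,m_2$ and a spherically symmetric solution with
$$\|E(t)\|_\infty\asymp t^{-p}\qquad\text{and}\qquad\|\rho(t)\|_\infty\gtrsim t^{-2}.$$
If $p<\frac53$, the data are H\"older continuous. If $p=\frac53$, then also $\|E(t)\|_r\asymp t^{-\frac53+\frac1r}$ for every $r>6$.
\end{theorem}

Both conclusions of Theorem \ref{T1} fail for these solutions. Hence the constant in \eqref{Astar} cannot be made arbitrarily large, the limit in \eqref{Ar} cannot be replaced by a bound, and no exponent $p<5/3$ suffices even for H\"older continuous data.

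Finally, for the data considered in \cite{Pank} we determine the errors. Let $F^\alpha(t,v)=\int f^\alpha(t,x,v)\,dx$.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T1}, let $f^\alpha_0\in C^2_c(\R^6)$. Then
\begin{align*}
\max_\alpha\|F^\alpha(t)-F^\alpha_\infty\|_\infty&\lesssim t^{-1},&
\sup_x\left|t^2E(t,x)-E_\infty\left(\tfrac xt\right)\right|&\lesssim t^{-1}\ln t,\\
\sup_x\left|t^3\rho(t,x)-\mcP_\infty\left(\tfrac xt\right)\right|&\lesssim t^{-1}\ln t,&
\sup_x\left|t^3\nabla_xE(t,x)-\nabla E_\infty\left(\tfrac xt\right)\right|&\lesssim t^{-1}\ln t,\\
\sup_x\left|t^3j(t,x)-\tfrac xt\mcP_\infty\left(\tfrac xt\right)\right|&\lesssim t^{-1}\ln t,&
\max_\alpha\|h^\alpha(t)-f^\alpha_\infty\|_\infty&\lesssim t^{-1}\ln t.
\end{align*}
If $\mcP_\infty\not\equiv0$, the five estimates other than the one for $h^\alpha$ hold with $\asymp$ in place of $\lesssim$. If $\mcM\neq0$, all six do.
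\end{theorem}

\begin{remark}
Theorem \ref{T2} settles the threshold for bounded data and for continuous data, but not within $C^2_c$. The H\"older exponent that we obtain tends to zero as $p\to5/3$, and we do not know whether additional smoothness lowers the threshold.
\end{remark}

\begin{remark}
For a single species with small, sufficiently smooth data, corrections of size $t^{-1}\ln t$ already appear in the expansions of \cite{BVR}. Theorem \ref{T3} concerns large $C^2$ data and several species, and it shows that the corrections do not vanish.
\end{remark}

\subsection{Strategy of the Proof}
As in \cite{BD,Pank,Sch}, we bound the density by estimating the set of velocities present at one point. At the critical rate, \eqref{Astar} only makes $t^2\rho$ small, and the usual Lipschitz estimate for $E$ loses a factor $\ln t$. We avoid this loss by using the bound on $E$ itself as the outer scale in the log-Lipschitz estimate. This is done in Section \ref{S2}. Sections \ref{S3} and \ref{S4} treat the limits and the rates in the variables $(x/t,x-vt)$, whose use in this problem goes back to \cite{FOPW}. The logarithmic correction to the trajectories is that of \cite{IPWW,Pank}.

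Section \ref{S5} constructs solutions with an exactly self-similar core of size $t^a$, where $a=2-p$, by means of a time-dependent rescaling of the kind studied in \cite{DR}. In the rescaled variables particles gain energy, so a potential well emits a steady stream of them. Heavy ions emitted near the origin form a halo whose charge within radius $r$ is proportional to $r^\gamma$, where $\gamma>1$. The halo confines the electrons. We give the electrons nearly radial orbits, so their charge within radius $r$ is of order $r$ and dominates at small radii. This negative focus supplies the well that emits the ions. Trapping ions by converging electrons is the idea of inertial-electrostatic confinement \cite{ETW}; here the ions also replace the external electrode. The theorems are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Estimates on the Field}
\begin{lemma}\label{LE}
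Let $\rho\in L^1\cap L^\infty(\R^3)$ and $E=\nabla\Delta^{-1}\rho$. Then, for $6<r<\infty$,
\begin{equation}\label{interp}
\|E\|_\infty\leq C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3},\qquad
\|E\|_\infty\leq C\|E\|_r^{\frac r{r+3}}\|\rho\|_\infty^{\frac3{r+3}}.
\end{equation}
If $\|\rho\|_\infty\leq D$, $\|E\|_\infty\leq H$, and $|x-y|\leq d$, then, with an absolute constant $C$,
\begin{equation}\label{loglip}
|E(x)-E(y)|\leq CDd\left(1+\ln_+\frac H{Dd}\right).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is standard. Write $E=E'+E''$, where $E'$ is generated by the charge in $B_R(x)$. Then $\|E'\|_\infty\leq R\|\rho\|_\infty$, and $E''$ is harmonic in $B_R(x)$. The mean value property gives $|E(x)|\leq CR^{-3/r}\|E\|_r+2R\|\rho\|_\infty$, and optimizing in $R$ gives the second estimate.

For \eqref{loglip} take $R=H/D$. If $d\geq R/2$, use $2H\leq4Dd$. Otherwise the classical estimate for a density supported in a ball gives $|E'(x)-E'(y)|\leq CDd(1+\ln(R/d))$. Since $|E''|\leq2H$, harmonicity gives $|\nabla E''|\leq CH/R=CD$ in $B_{R/2}(x)$.
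\end{proof}

Along a characteristic put $Y=X-tV$, so that $\dot Y=-k_\alpha tE(t,X)$. On the support of $f^\alpha(t)$ we therefore have
\begin{equation}\label{Rdef}
|x-vt|\leq R(t):=R(0)+k_*\int_0^ts\|E(s)\|_\infty\,ds
\end{equation}
for a suitable $R(0)>0$.

\begin{lemma}\label{Lr}
Condition \eqref{Ar} implies $t^{5/3}\|E(t)\|_\infty\to0$.
\end{lemma}

\begin{proof}
By \eqref{Rdef}, $\|\rho(t)\|_\infty\leq C(R/t)^3$. Put $\theta=9/(r+3)<1$. By \eqref{interp} and \eqref{Ar},
$$\frac d{dt}R^{1-\theta}\leq Ct^{1-\theta}\|E(t)\|_r^{\frac r{r+3}}=o\bigl(t^{\frac{1-\theta}3-1}\bigr).$$
Hence $R=o(t^{1/3})$ and $\|\rho(t)\|_\infty=o(t^{-2})$. A second use of \eqref{interp} gives the result.
\end{proof}

\subsection{Dispersion at the Critical Rate}
For two characteristics of the same species, let $\delta=X_1-X_2$ and $\eta=Y_1-Y_2$. Then $(\delta/s)'=-\eta/s^2$. Consequently, if $\delta(s)/s\to0$ as $s\to t\in(0,\infty]$, then for $0<s<t$
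\begin{equation}\label{pair}
|\delta(s)|\leq\sup_{s\leq\tau<t}|\eta(\tau)|,\qquad
|\eta'(s)|\leq k_*s\,|E(s,X_1(s))-E(s,X_2(s))|.
\end{equation}

\begin{lemma}\label{Ldisp}
If $c_0$ is small enough, \eqref{Astar} implies conclusion (1) of Theorem \ref{T1}.
\end{lemma}

\begin{proof}
Let $\epsilon=k_*c_0\Lambda^{-1/3}$. By \eqref{Astar} and \eqref{Rdef} there is $T$ such that
$$k_*\|E(s)\|_\infty\leq\epsilon s^{-5/3}\quad(s\geq T),\qquad R(T)\leq4\epsilon T^{1/3}.$$
Let $d(t)$ be the maximum of $t|v_1-v_2|$ over all $\alpha$ and all pairs $(x,v_1),(x,v_2)$ in the support of $f^\alpha(t)$. We claim that $d(t)<d_0:=20\epsilon T^{1/3}$ for all $t\geq T$. The claim gives the density estimate, and then \eqref{interp} gives the field estimate.

We have $d(T)\leq2R(T)<d_0$, and by compactness of the supports the set where $d\geq d_0$ is closed. If the claim fails, there is thus a first time $t>T$ with $d:=d(t)\geq d_0$. For $T\leq s<t$,
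$$k_*\|\rho(s)\|_\infty\leq\frac{4\pi}3k_*\sum_\alpha|q_\alpha|\,\|f_0^\alpha\|_\infty\Bigl(\frac{d_0}s\Bigr)^3=\mu Ts^{-3},\qquad\mu:=\frac{4\pi}3(20c_0)^3.$$
We assume $\mu<1$. Choose two characteristics in the support with $\delta(t)=0$ and $|\eta(t)|=d$. As long as $|\eta|\leq2d$ on $[s,t]$, we may apply \eqref{pair} and \eqref{loglip} to $k_*E$, with $D=\mu Ts^{-3}$ and $H=\epsilon s^{-5/3}$. Since $d\geq\epsilon T^{1/3}$, this gives
$$|\eta'(s)|\leq C\mu d\,Ts^{-2}\left(1+\ln\frac1\mu+\frac43\ln\frac sT\right).$$
The integral of the right side over $[T,\infty)$ is at most $C\mu(1+\ln(1/\mu))d$. We fix the absolute constant $c_0$ so that this is at most $d/2$. By continuity, $|\eta(s)-\eta(t)|\leq d/2$ on all of $[T,t]$. Thus $|\eta(T)|\geq10\epsilon T^{1/3}$, which contradicts $|\eta(T)|\leq2R(T)$.
\end{proof}

\section{Limits of Characteristics and Modified Scattering}\label{S3}
In this section and the next we assume conclusion (1) of Theorem \ref{T1} and take $t\geq3$. When one species is fixed, we omit its index. Define
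$$g^\alpha(t,u,y)=f^\alpha\left(t,tu,u-\frac yt\right),\qquad\varrho(t,u)=t^3\rho(t,tu),\qquad\mcE(t,u)=t^2E(t,tu).$$
The functions $n^\alpha=\int g^\alpha\,dy$ and $\mcE$ are uniformly bounded, $\varrho=\sum_\alpha q_\alpha n^\alpha$, and $\mcE=\nabla\Delta^{-1}\varrho$. With $Q=X/t=V+Y/t$, the characteristic equations become
\begin{equation}\label{QY}
\dot Q=-t^{-2}Y,\qquad\dot Y=-kt^{-1}\mcE(t,Q),\qquad\dot V=kt^{-2}\mcE(t,Q).
\end{equation}
Hence $V$ has a limit $V_\infty$ and, locally uniformly in the initial point $z\in\R^6$,
\begin{equation}\label{Vlim}
|V-V_\infty|\lesssim t^{-1},\qquad|Y|\lesssim\ln t,\qquad|Q-V_\infty|\lesssim t^{-1}\ln t.
\end{equation}
The image of $f_0\,dz$ under $Q(t)$ has density $n(t)$. Its image under $V_\infty$ therefore has a bounded, compactly supported density. We take this as the definition of $F_\infty$, and define $\mcP_\infty$ and $E_\infty$ as in Theorem \ref{T1}.

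\begin{lemma}\label{LField}
We have $\|\mcE(t)-E_\infty\|_\infty\lesssim t^{-1}\ln^2t$.
\end{lemma}

\begin{proof}
With $\Gamma(u)=u/(4\pi|u|^3)$,
$$\mcE(t,u)-E_\infty(u)=\sum_\alpha q_\alpha\int\bigl(\Gamma(u-Q^\alpha(t,z))-\Gamma(u-V^\alpha_\infty(z))\bigr)f_0^\alpha(z)\,dz.$$
Let $d=Ct^{-1}\ln t$ bound $|Q-V_\infty|$ on the supports. Where $|u-V_\infty|\leq2d$, each of the two terms contributes $O(d)$, because $n(t)$ and $F_\infty$ are bounded. Elsewhere the difference is at most $Cd|u-V_\infty|^{-3}$, which contributes $O(d\ln(1/d))$.
\end{proof}

Put $Z=Y+k\ln(t)E_\infty(V)$. The map $\Psi_t:z\mapsto(Z,V)$ is a measure-preserving homeomorphism of $\R^6$, and $h(t)=f_0\circ\Psi_t^{-1}$.

\begin{lemma}\label{LScat}
The maps $\Psi_t$ converge locally uniformly to an injective map $\Psi_\infty=(Z_\infty,V_\infty)$. Let $f_\infty=f_0\circ\Psi_\infty^{-1}$ on its range and $f_\infty=0$ elsewhere. Then $\int f_\infty\,dx=F_\infty$, and $h(t)\to f_\infty$ in the senses stated in Theorem \ref{T1}.
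\end{lemma}

\begin{proof}
Let $\tilde Z=Y+k\ln(t)E_\infty(V_\infty)$. Since $E_\infty$ is log-Lipschitz, \eqref{Vlim} and Lemma \ref{LField} give
$$\Bigl|\frac{d\tilde Z}{dt}\Bigr|=|k|t^{-1}|\mcE(t,Q)-E_\infty(V_\infty)|\lesssim t^{-2}\ln^2t,\qquad|Z-\tilde Z|\lesssim t^{-1}\ln^2t.$$
This proves the convergence of $\Psi_t$.

If two characteristics have the same limits, then $\eta(s)\to0$ and $\delta(s)/s\to0$. Let $m(s)=\sup_{\tau\geq s}|\eta(\tau)|$. By \eqref{pair} and \eqref{loglip}, with $D=C\tau^{-3}$ and $H=C\tau^{-2}$,
$$m(s)\leq C\int_s^\infty\frac{\ln\tau}{\tau^2}\,m(\tau)\left(1+\ln_+\frac1{m(\tau)}\right)d\tau.$$
Osgood's lemma gives $m=0$, so the characteristics coincide.

Suppose that $f_0$ is continuous, with support $S$ contained in an open ball $B$. By invariance of domain, $f_\infty$ is continuous and compactly supported. By stability of the Brouwer degree, $\Psi_\infty(S)\subset\Psi_t(B)$ for large $t$. Thus $h(t)$ and $f_\infty$ both vanish outside $\Psi_t(B)$. At a point $\Psi_t(z)$ with $z\in B$ they differ by $f_\infty(\Psi_\infty(z))-f_\infty(\Psi_t(z))$, which tends to zero uniformly.

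The same argument applies to any $\phi\in C_c(\R^6)$ in place of $f_0$. Integrating shows that $\Psi_\infty$ preserves measure. This gives $\int f_\infty\,dx=F_\infty$, and the convergence for bounded $f_0$ follows by approximation.
\end{proof}

\section{Convergence Rates for the Field and Macroscopic Densities}\label{S4}
Assume now that $f^\alpha_0\in C^2_c(\R^6)$, so that the solution is $C^2$. We write $O(t^{b+})$ for a quantity that is $O(t^{b+\epsilon})$ for every $\epsilon>0$. On the support of $g$ we have $|u|\lesssim1$ and $|y|\lesssim\ln t$. We use the standard estimates
\begin{equation}\label{ell}
\|\nabla^2\Delta^{-1}\phi\|_\infty\leq C(1+\|\phi\|_\infty)\ln(2+\|\nabla\phi\|_\infty),\qquad
\|\nabla\Delta^{-1}\phi\|_{C^{m+1,\theta}}\leq C\|\phi\|_{C^{m,\theta}},
\end{equation}
valid for $0<\theta<1$ and $\phi$ supported in a fixed ball.

\begin{lemma}\label{LC2}
We have $\|g^\alpha(t)\|_{C^2}=O(t^{0+})$.
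\end{lemma}

\begin{proof}
The operator $\mathsf T=\partial_t-t^{-2}y\cdot\nabla_u-kt^{-1}\mcE\cdot\nabla_y$ annihilates $g$, and
$$[\mathsf T,\partial_{y_i}]=t^{-2}\partial_{u_i},\qquad[\mathsf T,\partial_{u_i}]=kt^{-1}\partial_{u_i}\mcE\cdot\nabla_y.$$
Fix $\epsilon\in(0,\frac12)$ and let
\begin{align*}
D_1&=3+\max_\alpha\bigl(\|\nabla_yg^\alpha\|_\infty+t^{-\epsilon}\|\nabla_ug^\alpha\|_\infty\bigr),\\
D_2&=3+\max_\alpha\bigl(\|\nabla^2_yg^\alpha\|_\infty+t^{-\epsilon}\|\nabla_u\nabla_yg^\alpha\|_\infty+t^{-2\epsilon}\|\nabla^2_ug^\alpha\|_\infty\bigr).
\end{align*}
By \eqref{ell}, $\|\nabla\mcE\|_\infty\leq C(\ln t+\ln D_1)$. Integration along characteristics gives
$$D_1(t)\leq C+C\int_3^ts^{-1-\epsilon}\ln(s)\,D_1\ln D_1\,ds,$$
so $D_1$ is bounded. As $\epsilon$ is arbitrary, $\nabla g$, $\nabla\varrho$, and $\nabla\mcE$ are $O(t^{0+})$. Then \eqref{ell} gives $\|\nabla^2\mcE\|_\infty\leq O(t^{0+})\ln D_2$. Differentiating once more, we find
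$$D_2(t)\leq C+C\int_3^t\Bigl((s^{-2+\epsilon}+s^{-1-\epsilon}\|\nabla\mcE\|_\infty)D_2+s^{-1-2\epsilon}\|\nabla^2\mcE\|_\infty\Bigr)ds
\leq C+C\int_3^ts^{-1-\epsilon/2}D_2\,ds.$$
Hence $D_2$ is bounded.
\end{proof}

The first corrections are expressed through
$$W=\sum_\alpha\frac{q_\alpha^2}{m_\alpha}F^\alpha_\infty E_\infty,\qquad E_1=\nabla\Delta^{-1}\dv W.$$

\begin{lemma}\label{LExp}
We have $F^\alpha_\infty\in C^{1,\theta}$ and $E_\infty\in C^{2,\theta}$ for all $\theta<1$. Uniformly on $\R^3$,
\begin{align*}
F^\alpha(t)&=F^\alpha_\infty+k_\alpha t^{-1}\dv(F^\alpha_\infty E_\infty)+O(t^{-2+}),\\
\varrho(t)&=\mcP_\infty+t^{-1}\ln(t)\dv W+O(t^{-1}),\\
\mcE(t)&=E_\infty+t^{-1}\ln(t)E_1+O(t^{-1}),\\
t^3j(t,tu)&=u\mcP_\infty+t^{-1}\ln(t)\,(u\dv W+W)+O(t^{-1}),
\end{align*}
and the third expansion holds in $C^1$.
\end{lemma}

\begin{proof}
The moments $n$, $J=\int yg\,dy$, and $\Pi=\int y\otimes y\,g\,dy$ are supported in a fixed ball and are $O(t^{0+})$ in $C^2$. They satisfy
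\begin{equation}\label{mom}
\partial_tn=t^{-2}\dv J,\qquad\partial_tJ=t^{-2}\dv\Pi-kt^{-1}n\mcE.
\end{equation}
The first equation and \eqref{ell} show that $n-F_\infty$ and $\mcE-E_\infty$ are $O(t^{-1+})$ in $C^1$. By interpolation, the increments of $n$ over $[t,2t]$ are $O(t^{\theta-1+})$ in $C^{1,\theta}$. They are summable over dyadic $t$, which gives the stated regularity.

By \eqref{mom}, $\tilde J=J+k\ln(t)F_\infty E_\infty$ satisfies $\partial_t\tilde J=O(t^{-2+})$ in $C^1$. Also $\tilde J=O(t^{0+})$ in $C^{1,3/4}$. Its increments over $[t,2t]$ are therefore $O(t^{-1/3+})$ in $C^{1,1/2}$, so $\tilde J$ is bounded in that space. Integrating the first equation of \eqref{mom} from $t$ to $\infty$ now gives
$$n(t)=F_\infty+kt^{-1}\ln(t)\dv(F_\infty E_\infty)+O(t^{-1})\quad\text{in }C^{0,1/2}.$$
The expansions of $\varrho$ and $\mcE$ follow by summation and \eqref{ell}. That of $j$ follows from $t^3j(t,tu)=u\varrho-t^{-1}\sum_\alpha q_\alpha J^\alpha$.

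Finally, Taylor's formula gives
$$F(t,v)=\int g\left(t,v+\frac yt,y\right)dy=n+t^{-1}\dv J+O(t^{-2+}),$$
while \eqref{mom} gives
$$\partial_t(n+t^{-1}\dv J)=t^{-1}\dv\partial_tJ=-kt^{-2}\dv(F_\infty E_\infty)+O(t^{-3+}).$$
Integration yields the expansion of $F$.
\end{proof}

\begin{lemma}\label{Lh}
We have $\|h^\alpha(t)-f^\alpha_\infty\|_\infty\lesssim t^{-1}\ln t$. Moreover, uniformly on the support,
\begin{equation}\label{Zexp}
Z=Z_\infty-t^{-1}\ln(t)\,b^\alpha(V_\infty)+O(t^{-1}),\qquad b^\alpha=2k_\alpha^2(E_\infty\cdot\nabla)E_\infty-k_\alpha E_1.
\end{equation}
\end{lemma}

\begin{proof}
With $Q=V+t^{-1}(Z-k\ln(t)E_\infty(V))$, the pair $(Z,V)$ solves
$$\dot Z=-\frac kt\bigl(\mcE(t,Q)-E_\infty(V)\bigr)+\frac{k^2\ln t}{t^2}\bigl(\mcE(t,Q)\cdot\nabla\bigr)E_\infty(V),\qquad\dot V=\frac k{t^2}\mcE(t,Q).$$
By Lemma \ref{LExp}, this vector field is $O(t^{-2}\ln t)$ in $C^1$ on bounded sets. It transports $h$, whose support stays in a fixed ball. Hence $\nabla h$ is bounded and $|\partial_th|\lesssim t^{-2}\ln t$, which proves the first claim. Lemma \ref{LExp} also gives
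$$\mcE(t,Q)-E_\infty(V)=t^{-1}\ln(t)\bigl(E_1-k(E_\infty\cdot\nabla)E_\infty\bigr)(V)+O(t^{-1}).$$
Thus $\dot Z=t^{-2}\ln(t)\,b(V_\infty)+O(t^{-2})$, and \eqref{Zexp} follows.
\end{proof}

\section{Solutions with a Self-Similar Core}\label{S5}
Fix $a\in[\frac13,\frac12)$ and put
$$\lambda=1-a,\qquad\nu=1-2a,\qquad\omega=a(1-a),\qquad\kappa=2-3a,\qquad\gamma=\frac\kappa\lambda\in\left(1,\tfrac32\right].$$
All constants in this section may depend on $a$. We consider ions and electrons, labeled $\pm$, with $q_\pm=\pm1$ and $k_-=-1$. The ratio $k_+>0$ will be chosen below. For $t\geq1$ let
$$s=\ln t,\qquad x=t^a\xi,\qquad v=t^{a-1}(w+a\xi),\qquad f^\pm=t^{1-3a}G^\pm(s,\xi,w).$$
For spherically symmetric distributions,
\begin{equation}\label{EM}
E=t^{a-2}M(s,|\xi|)\frac\xi{|\xi|^3},\qquad M=M_+-M_-,\qquad M_\pm(s,r)=\frac1{4\pi}\iint_{|\xi|<r}G^\pm\,d\xi\,dw.
\end{equation}
The characteristic equations are
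\begin{equation}\label{ss}
\xi'=w,\qquad w'=\nu w+\omega\xi+\mathcal F,\qquad\mathcal F=k_\pm M\frac\xi{|\xi|^3}.
\end{equation}
The Vlasov equation says that $e^{-(3a-1)s}G^\pm$ is constant along \eqref{ss}. The flow multiplies volume by $e^{3\nu s}$, and hence it multiplies the rescaled mass by $e^{\kappa s}$.

\subsection{Orbits in the Rescaled Frame}
We first describe particles that have left the central region. Let $y=\lambda\xi-w$, which is the rescaled form of $x-vt$.

\begin{lemma}\label{Lout}
Let $R_0,C_1>0$, and suppose that $|\mathcal F(s,\xi)|\leq\min\{C_1,\frac34\omega|\xi|\}$ for $|\xi|\geq R_0$. Consider an orbit with $|\xi(0)|\geq R_0$ and $\xi(0)\cdot w(0)\geq0$, and let $L\geq\max\{|y(0)|,C_1/a\}$. Then $|\xi|$ is increasing for $s\geq0$, and there is $\xi_\infty\in\R^3$ with
$$|y(s)|\leq L,\qquad|\xi(s)-e^{\lambda s}\xi_\infty|\leq L/\lambda,\qquad|\xi(s)|\geq\max\{c,\,|\xi(0)|-L/\lambda\}\,e^{\lambda s},$$
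where $c>0$ depends only on $R_0$ and $L$.
\end{lemma}

\begin{proof}
While $|\xi|\geq R_0$ we have $(\xi\cdot w)'\geq\nu\,\xi\cdot w+\frac\omega4|\xi|^2$. Thus $|\xi|$ increases and $|\xi|^2\geq R_0^2(1+\omega s^2/4)$. Next,
$$y'=-ay-\mathcal F,\qquad(e^{-\lambda s}\xi)'=-e^{-\lambda s}y.$$
These identities give the first two bounds and $|\xi(s)|\geq(|\xi(0)|-L/\lambda)e^{\lambda s}$. To obtain $c$, apply the last inequality starting from a time, bounded in terms of $R_0$ and $L$, at which $|\xi|\geq R_0+L/\lambda$.
\end{proof}

If $M$ is independent of $s$, then $w'=\nu w-\nabla U$, where
$$U(r)=-\frac\omega2r^2-k_\pm\int_0^r\frac{M(\sigma)}{\sigma^2}\,d\sigma.$$
The energy $\mcH=\frac12|w|^2+U$ then satisfies $\mcH'=\nu|w|^2$. We call a radial potential $U$, with $U(0)=0$ and $\nabla U$ Lipschitz, \emph{admissible} with constants $C_0$ and $0<r_0<R_0$ if
\begin{itemize}
\item[(a)] $|U|+|rU'|\leq C_0$ on $[0,R_0]$;
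\item[(b)] $U_*:=\max_{[0,R_0]}U\geq1/C_0$, and $U\leq U_*/2$ on $[0,r_0]$;
\item[(c)] $|U'+\omega r|\leq\min\{C_0,\frac34\omega r\}$ for $r\geq R_0$.
\end{itemize}
We select particles inside the well whose energy lies just above the barrier. With $\delta_0=\nu r_0/(5\sqrt{C_0})$, let
$$\Sigma=\bigl\{r_0/4\leq|\xi|\leq r_0/2,\quad U_*+\delta_0\leq\mcH\leq U_*+2\delta_0\bigr\}.$$
In the rest of this subsection, constants depend only on $C_0,r_0,R_0$. In particular, they do not depend on the Lipschitz constant of $\nabla U$.

\begin{lemma}\label{Lorb}
Let $U$ be admissible. An orbit that lies in $\Sigma$ at $s=0$ has the following properties.
\begin{enumerate}
\item There is $s_*\in(0,C]$ such that $|\xi|<R_0$ and $|w|\leq C$ for all $s\in(-\infty,s_*)$, while $|\xi|$ increases from $R_0$ for $s\geq s_*$.
\item There is $r_\infty\in[1/C,C]$ such that $|y(s)|\leq C$ and $\bigl||\xi(s)|-r_\infty e^{\lambda s}\bigr|\leq C$ for all $s\in\R$.
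\item The total time spent in $\Sigma$ is at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $|\xi|\leq r_0$ and $\mcH\geq U_*$, condition (b) gives
\begin{equation}\label{speed}
|w|^2\geq U_*\geq1/C_0.
\end{equation}
Follow the orbit backward. If it reached $|\xi|=r_0$ with $\mcH\geq U_*$, it would have lost at least $\nu C_0^{-1/2}r_0/2>2\delta_0$ in energy, which is impossible. Hence, if it reaches $|\xi|=r_0$ at all, then $\mcH<U_*$ from that point backward, and it cannot reach the sphere on which $U=U_*$. Therefore $|\xi|<R_0$ and $|w|\leq C$ for $s\leq0$.

Forward in time, while $|\xi|<R_0$, we have $\mcH'=2\nu(\mcH-U)$ with $-C_0\leq U\leq U_*$. Thus $2\delta_0e^{2\nu s}\leq|w|^2\leq Ce^{2\nu s}$, and
$$\frac{d^2}{ds^2}\frac{|\xi|^2}2=|w|^2+\nu\,\xi\cdot w-rU'\geq\delta_0e^{2\nu s}-C.$$
The orbit therefore reaches $|\xi|=R_0$ at a first time $s_*\leq C$, and there $\xi\cdot w\geq0$. Lemma \ref{Lout} now gives (1) and (2). Finally, (3) holds because $\mcH$ is nondecreasing and $\mcH'\geq\nu/C_0$ in $\Sigma$.
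\end{proof}

Let $\Phi_s$ denote the flow. For a Lipschitz function $\psi\geq0$ supported in $\Sigma$, define
\begin{equation}\label{Gpsi}
G_\psi(z)=\int_\R\psi(\Phi_{-s}z)\,e^{(3a-1)s}\,ds.
\end{equation}
Then $G_\psi\circ\Phi_s=e^{(3a-1)s}G_\psi$, so $G_\psi$ is a stationary solution of the rescaled Vlasov equation in the given potential. If $|\xi|\leq R$, Lemma \ref{Lorb} shows that the integrand vanishes for $s>C_R$ and is nonzero on a set of measure at most $C$. Hence
\begin{equation}\label{Gbd}
G_\psi\leq C_R\|\psi\|_\infty\ \text{ for }|\xi|\leq R,\qquad G_\psi=0\ \text{ for }|\lambda\xi-w|>C.
\end{equation}
A change of variables gives, for bounded functions $\phi$ of compact support,
\begin{equation}\label{mass}
\iint\phi(\xi)G_\psi\,d\xi\,dw=\int\psi(z)\int_\R e^{\kappa s}\phi(\xi(s,z))\,ds\,dz.
\end{equation}
If $a>\frac13$, then $G_\psi$ is locally H\"older continuous. Indeed, $\Phi_s$ has Lipschitz constant at most $e^{C'|s|}$ for some $C'$ depending on $U$. For $z,z'$ in a bounded set there are thus $S$, $C''$, and $\theta>0$ with
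\begin{equation}\label{holder}
|G_\psi(z)-G_\psi(z')|\leq C''\int_{-\infty}^S\min\{1,e^{C'|s|}|z-z'|\}\,e^{(3a-1)s}\,ds=O(|z-z'|^\theta).
\end{equation}
Finally, fix a smooth function $0\leq\chi\leq1$ that is positive exactly on $(1,2)$, and let
$$\psi_U=\chi\left(\frac{4|\xi|}{r_0}\right)\chi\left(\frac{\mcH-U_*}{\delta_0}\right).$$
Since $1/C\leq|w|\leq C$ on $\Sigma$, we have $1/C\leq\int\psi_U\leq C$.

\subsection{The Self-Consistent Core}
We will choose large constants $A$, $K$, $B$, a small length $\ell$, and a large constant $D$, in this order. Put
$$\beta=\ell^{(\gamma-1)/2},\qquad k_+=K\ell^2/\beta.$$
Let $\mcK$ be the set of pairs $(M_+,M_-)$ of Lipschitz functions on $[0,2]$ satisfying
\begin{gather}
0\leq M_-(r)\leq A\beta r\min\{1,r^2/\ell^2\},\qquad M_-(r)\geq\beta\ell/A\ \text{ for }r\geq A\ell,\label{K1}\\
0\leq M_+(r)\leq Br^\gamma,\qquad|M_+(r)-\omega r^\gamma|\leq B\ell,\label{K2}\\
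0\leq M_\pm'(r)\leq Dr^2\quad\text{a.e.}\label{K3}
\end{gather}
This set is convex and compact in $C([0,2])^2$. It contains the pair $\bigl(\omega r^\gamma\min\{1,r/\ell\}^{3-\gamma},\ \beta r\min\{1,r^2/\ell^2\}\bigr)$. We extend $M_\pm$ by constants to $r\geq2$. The resulting forces are Lipschitz by \eqref{K3}.

\begin{lemma}\label{Lcore}
There are $A,K,B$ such that, for every sufficiently small $\ell$ and a suitable $D$, there exist $(\bar M_+,\bar M_-)\in\mcK$ and spherically symmetric stationary solutions $\bar G^\pm\geq0$ in the field of $\bar M=\bar M_+-\bar M_-$ with the following properties. The constant $C$ is independent of $\ell$.
\begin{enumerate}
\item The masses $\frac1{4\pi}\iint_{|\xi|<r}\bar G^\pm$ equal $\bar M_\pm(r)$ for $r\leq2$. At $r=3$ they are at most $3^\gamma\omega+C\ell$ and $C\beta$, respectively.
\item Where $\bar G^+\neq0$ we have $|y|\leq C\ell$, and where $\bar G^-\neq0$ we have $|y|\leq C$. In both cases $\xi\cdot w\geq0$ if $|\xi|\geq2$.
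\item The functions $\bar G^\pm$ are locally bounded, and locally H\"older continuous if $a>\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(M_+,M_-)\in\mcK$, we construct distributions $G^\pm$ in its field and show that their masses $\tilde M_\pm$ again form an element of $\mcK$.

\emph{Step 1: electrons.} Fix $A$ and $B$ and let $\ell\to0$. By \eqref{K1} and \eqref{K2},
$$\sup_{r\leq2}\frac{M_-}r+\int_0^2\frac{M_-}{r^2}\,dr\leq CA\beta\ln\frac1\ell\to0,\qquad|M_+-\omega r^\gamma|\leq\min\{(B+1)r^\gamma,B\ell\}.$$
Since $\gamma>1$, the electron potential $U_-$ and $rU_-'$ converge to $U_0$ and $rU_0'$, uniformly on $[0,2]$ and over $\mcK$, where
$$U_0(r)=\omega\left(\frac{r^{\gamma-1}}{\gamma-1}-\frac{r^2}2\right).$$
Here $U_0(0)=0<U_0(1)$. For small $\ell$ and $r\geq2$ we also have $|M|\leq2\omega r^\gamma$, which implies
\begin{equation}\label{outer}
|M|/r^2\leq\min\{2\omega,\tfrac34\omega r\},
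\end{equation}
because $2^{\gamma-2}\leq2^{-1/2}<\frac34$. Thus, once $\ell$ is small in terms of $A$ and $B$, the potential $U_-$ is admissible with $R_0=2$ and with $C_0,r_0$ depending only on $a$. The constants in the rest of this step depend only on $a$.

Let $G^-=G_\psi$, where
$$\psi=\beta\ell^{-2}\,\psi_{U_-}\,\chi\bigl(|\xi\times w|/\ell\bigr).$$
Since $(\xi\times w)'=\nu\,\xi\times w$, Lemma \ref{Lorb} and \eqref{Gbd} show that, for $|\xi|\leq3$, the function $G^-$ is at most $C\beta\ell^{-2}$ and vanishes unless $|w|\leq C$ and $|\xi\times w|\leq C\ell$. Therefore
$$\int G^-\,dw\leq C\beta\min\{\ell^{-2},|\xi|^{-2}\},\qquad\tilde M_-(r)\leq C\beta r\min\{1,r^2/\ell^2\}\quad(r\leq3).$$

For a lower bound, fix $\xi$ and $|w|$ in $\Sigma$. The integral of $\chi(|\xi\times w|/\ell)$ over the inward directions of $w$ is at least $c\ell^2$. Hence the part of $\psi$ with $\xi\cdot w<0$ has integral at least $c\beta$. Each of these orbits has a first minimum of $|\xi|$ at a time in $(0,s_*)$. There $|\xi||w|=|\xi\times w|\leq C\ell$, so $|\xi|\leq C\ell$ by \eqref{speed}. As its speed is bounded, the orbit remains in a ball of radius $C\ell$ for a further time $\ell$. Now \eqref{mass} gives $\tilde M_-(C\ell)\geq c\beta\ell$. We can thus fix $A$, depending only on $a$, so that $\tilde M_-$ satisfies \eqref{K1}.

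\emph{Step 2: ions.} In the variables $(\xi/\ell,w/\ell)$, the ion potential is
$$\hat U(\sigma)=-\frac\omega2\sigma^2+\int_0^\sigma\frac{\hat M_-(\tau)-\hat M_+(\tau)}{\tau^2}\,d\tau,\qquad\hat M_\pm(\sigma)=\frac K{\beta\ell}M_\pm(\ell\sigma).$$
By \eqref{K1} and \eqref{K2}, once $KB\beta\leq1$,
$$0\leq\hat M_+\leq\sigma^\gamma,\qquad0\leq\hat M_-\leq KA\sigma\min\{1,\sigma^2\},\qquad\hat M_-\geq K/A\ \text{ for }\sigma\geq A.$$
Consequently,
$$\hat U(\sigma)\leq\frac{KA}2\sigma^2,\qquad\hat U(2A)\geq\frac K{2A^2}-2\omega A^2-\frac{(2A)^{\gamma-1}}{\gamma-1}.$$
Fix $K$ so that the last expression is at least $1$. Then $\hat U$ is admissible with $r_0=(KA)^{-1/2}$ and with $R_0\geq2A$ and $C_0$ depending only on $A$ and $K$. The constants in the rest of this step depend only on $A$ and $K$.

Let $\hat G$ be given by \eqref{Gpsi} for the potential $\hat U$ and $\psi=\psi_{\hat U}$, and put $\hat N(\sigma)=\frac1{4\pi}\iint_{|\xi|<\sigma}\hat G$. The integral of $e^{\kappa s}$ over $\{r_\infty e^{\lambda s}<\sigma\}$ equals $\kappa^{-1}(\sigma/r_\infty)^\gamma$. Hence \eqref{mass} and Lemma \ref{Lorb}(2) give a number $c_*\in[1/C,C]$ with
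$$c_*(\sigma-C)_+^\gamma\leq\hat N(\sigma)\leq c_*(\sigma+C)^\gamma.$$
By \eqref{Gbd}, also $\hat N(\sigma)\leq C\sigma^3$ for $\sigma\leq1$. Define
$$G^+(\xi,w)=\frac{\omega\ell^{-6}}{\hat N(1/\ell)}\,\hat G\left(\frac\xi\ell,\frac w\ell\right),\qquad\text{so that}\qquad\tilde M_+(r)=\omega\frac{\hat N(r/\ell)}{\hat N(1/\ell)}.$$
For small $\ell$ and $r\leq3$, it follows that $\tilde M_+(r)\leq Cr^\gamma$ and $|\tilde M_+(r)-\omega r^\gamma|\leq C\ell$. We fix $B$, depending only on $A$ and $K$, so that $\tilde M_+$ satisfies \eqref{K2}.

\emph{Step 3: the fixed point.} Take $\ell$ small enough for Steps 1 and 2, and so that the ion radius $\ell R_0$ is less than $2$. By \eqref{Gbd}, the densities $\int G^\pm dw$ are bounded on $|\xi|\leq2$ by a constant that depends on $\ell$ but not on $D$. Choosing $D$ larger than this constant gives \eqref{K3}. We have defined a map from $\mcK$ to itself.

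This map is continuous. Uniform convergence in $\mcK$ implies uniform convergence of the forces, by \eqref{K3}. It therefore implies locally uniform convergence of the flows and uniform convergence of the functions $\psi$. For continuous $\phi$, dominated convergence applies in \eqref{mass}, since $\kappa>0$ and $s$ is bounded above on the support of the integrand. Together with the uniform local bounds on the densities, this gives uniform convergence of the masses.

Schauder's theorem provides a fixed point. Property (1) was shown above, (2) follows from Lemma \ref{Lorb}, and (3) follows from \eqref{Gbd} and \eqref{holder}.
\end{proof}

\subsection{Compactly Supported Data}
Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $[0,2]$, and equal to $0$ on $[3,\infty)$. The functions $G^\pm_0=\zeta(|\xi|)\bar G^\pm$ are bounded and compactly supported.

\begin{lemma}\label{Ltrunc}
If $\ell$ is small enough, the rescaled system has a global solution with data $G^\pm_0$ at $s=0$ such that, for all $s\geq0$,
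\begin{equation}\label{final}
M(s,r)=\bar M(r)\ \text{ for }r\leq2,\qquad|M(s,r)|\leq2\omega r^\gamma\ \text{ for }r\geq2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mcK'$ consist of the continuous functions on $[0,\infty)^2$ that satisfy \eqref{final} and $|\partial_rM|\leq D'e^{(3a-1)s}r^2$, where $D'\geq D$ is chosen below. This set is convex and closed for locally uniform convergence, and it contains $\bar M$. Given $M\in\mcK'$, let $\tilde G^\pm$ solve the linear Vlasov equations in its field with data $G_0^\pm$, and let $\tilde M_\pm$ be their masses.

Consider an orbit starting where $G_0^\pm\neq0$. It follows the stationary flow while $|\xi|<2$. At the first time $s\geq0$ at which $|\xi|\geq2$, it satisfies the bounds of Lemma \ref{Lcore}(2). By \eqref{outer}, Lemma \ref{Lout} applies from then on with $R_0=2$. We take $C_1=2\omega$ for electrons and $C_1=\ell$ for ions, which is allowed because $k_+/\ell\to0$. The orbit thus never returns to $|\xi|<2$, and $|y|\leq C$ along it. Moreover, if $|\xi(s_0)|\geq2$, then
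\begin{equation}\label{escape}
|\xi(s)|\geq\theta_\pm e^{\lambda(s-s_0)}\quad(s\geq s_0),\qquad\theta_+=2-C\ell,\quad\theta_-=c\in(0,2),
\end{equation}
with $c$ and $C$ independent of $\ell$.

We claim that $\tilde G^\pm(s)=\bar G^\pm$ for $|\xi|<2$. If the backward orbit of a point stays in $|\xi|<2$ down to time $0$, this follows from stationarity. Otherwise the orbit has entered that region from its boundary. Orbits carrying $\bar G^\pm$ or $\tilde G^\pm$ never do so, and both functions vanish. This proves the claim, and hence $\tilde M_+-\tilde M_-=\bar M$ for $r\leq2$.

Now let $r\geq2$ and $s_0=s-\lambda^{-1}\ln(r/\theta_\pm)$. If $s_0\geq0$, then by \eqref{escape} every particle in $|\xi|<r$ at time $s$ was in $|\xi|<2$ at time $s_0$. Therefore $\tilde M_\pm(s,r)\leq e^{\kappa(s-s_0)}\bar M_\pm(2)$. If $s_0<0$, we bound $\tilde M_\pm$ by the total mass, which is $e^{\kappa s}\leq e^{\kappa(s-s_0)}$ times its initial value. Since $e^{\kappa(s-s_0)}=(r/\theta_\pm)^\gamma$, Lemma \ref{Lcore}(1) gives in both cases
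$$\tilde M_+(s,r)\leq\frac{3^\gamma\omega+C\ell}{(2-C\ell)^\gamma}\,r^\gamma,\qquad\tilde M_-(s,r)\leq C\beta r^\gamma.$$
Both are at most $2\omega r^\gamma$ for small $\ell$, because $(3/2)^{3/2}<2$. Thus $\tilde M_+-\tilde M_-$ satisfies \eqref{final}.

Finally, $\tilde G^\pm\leq e^{(3a-1)s}\|G_0^\pm\|_\infty$, and $|w-\lambda\xi|\leq C$ on the supports. This gives the required bound on $\partial_r\tilde M_\pm$, with $D'$ independent of $M$. By the continuity equation it also bounds $\partial_s\tilde M_\pm$ on compact sets. Hence $M\mapsto\tilde M_+-\tilde M_-$ maps $\mcK'$ into a relatively compact subset of itself. It is continuous by continuous dependence of the flow. The Schauder-Tychonoff theorem gives a fixed point, which is the desired solution.
\end{proof}

\section{Proofs of Theorems and Sharpness of Estimates}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lr}, it suffices to assume \eqref{Astar}. Lemma \ref{Ldisp} gives (1), and Lemmas \ref{LField} and \ref{LScat} give (2). Conversely, (1) clearly implies \eqref{Astar}. Together with conservation of mass and the Hardy-Littlewood-Sobolev inequality, it gives
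$$\|E(t)\|_r\lesssim\|\rho(t)\|_{3r/(r+3)}\lesssim t^{-2+3/r},$$
which implies \eqref{Ar} when $r>6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $a=2-p$, $m_1=1/k_+$, and $m_2=1$. Lemma \ref{Ltrunc} gives a solution for $t\geq1$ whose data are bounded and compactly supported, and H\"older continuous if $p<\frac53$. By \eqref{K3} and \eqref{final},
$$|M(s,|\xi|)|\,|\xi|^{-2}\leq C(1+|\xi|)^{\gamma-2}$$
with $C$ independent of $s$. In $|\xi|\leq2$ the function $M$ is independent of $s$, and $\bar M(1)>0$ for small $\ell$. Thus \eqref{EM} gives $\|E(t)\|_\infty\asymp t^{-p}$. The charge in $|x|<t^a$ equals $4\pi\bar M(1)t^{3a-2}$, so $\|\rho(t)\|_\infty\gtrsim t^{-2}$. When $a=\frac13$, we have $\gamma-2=-\frac12$, and $(1+|\xi|)^{-1/2}\in L^r(\R^3)$ for $r>6$. This gives $\|E(t)\|_r\asymp t^{-5/3+1/r}$. A translation in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
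The upper bounds are contained in Lemmas \ref{LExp} and \ref{Lh}.

Suppose $\mcP_\infty\not\equiv0$. We claim that $\dv W\not\equiv0$. Otherwise, testing against $\Delta^{-1}\mcP_\infty$ gives
$$\sum_\alpha\frac{q_\alpha^2}{m_\alpha}\int F^\alpha_\infty|E_\infty|^2\,dv=0.$$
Then $E_\infty$, and hence $\mcP_\infty=\dv E_\infty$, vanishes on the open set $\mathcal O=\bigcup_\alpha\{F^\alpha_\infty>0\}$. Since $\mcP_\infty$ also vanishes off $\mathcal O$, this is a contradiction.

Now $\dv E_1=\dv W=\sum_\alpha q_\alpha k_\alpha\dv(F_\infty^\alpha E_\infty)$. The corrections in Lemma \ref{LExp} are therefore nontrivial for $\rho$, $E$, $\nabla_xE$, and at least one $F^\alpha$. If the correction $u\dv W+W$ for the current vanished, then $\phi=\dv W$ would satisfy $u\cdot\nabla\phi=-4\phi$ away from the origin. A continuous, compactly supported function with this property is zero. This proves five of the lower bounds.

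Finally, let $\mcM\neq0$, so that $\int\mcP_\infty=\mcM$ gives $\mcP_\infty\not\equiv0$. For $\phi\in C^1_c(\R^3)$, \eqref{Vlim} and \eqref{Zexp} yield
$$\iint x\,\phi(v)\bigl(h^\alpha(t)-f^\alpha_\infty\bigr)\,dx\,dv=-\frac{\ln t}t\int\phi\,b^\alpha F^\alpha_\infty\,dv+O(t^{-1}).$$
The supports of $h^\alpha(t)$ are uniformly bounded, so it suffices to show that $b^\alpha F_\infty^\alpha\not\equiv0$ for some $\alpha$. Suppose not. Taking the divergence of $b^\alpha$ gives
$$2k_\alpha\bigl(|\nabla E_\infty|^2+E_\infty\cdot\nabla\mcP_\infty\bigr)=\dv W\quad\text{on the closure of }\{F^\alpha_\infty>0\}.$$
At a point of $\partial\mathcal O$, each of the nonnegative $C^1$ functions $F^1_\infty,\dots,F^N_\infty$ vanishes together with its gradient. Hence $\nabla E_\infty=0$ on $\partial\mathcal O$. In the unbounded component of $\R^3\setminus\overline{\mathcal O}$, the matrix $\nabla E_\infty$ is harmonic and tends to zero at infinity, so it vanishes by the maximum principle. Then $E_\infty=0$ near infinity, and Gauss's law gives $\mcM=0$, a contradiction.
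\end{proof}

\end{document}
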